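\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gd}{\textrm{\textbf{Graph}}_{d}}
\newcommand{\urd}{U^{r,d}}
\newcommand{\omu}{\vec{\mu}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\def\proof{\smallskip\noindent{\it Proof.} }
\newcommand{\qed}{\hspace{0.1in}\rule{1.5mm}{3.5mm}\medskip}

\title{On the size of large girth graphs with a given local limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elek proved that an involution-invariant measure on trees of degree at most
$d$ is a local limit of finite graphs. We find out how large these graphs
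must be in order to reproduce the distribution of the $r$-balls up to total
variation error $\eps$. For each measure, the answer is essentially the number
of balls needed to carry all but $\eps$ of the mass. For the worst measure,
the logarithm of the answer has order
$(d-1)^r\sqrt{\log(1/\eps)}\,\log\log r/r$, provided that $d\geq 3$ and
$(d-1)^{-\theta r}\leq\eps\leq 1/4$ for some fixed $\theta<1$.
\end{abstract}

\section{Introduction}
Fix $d\geq 3$ and put $q=d-1$. We write $\Gd$ for the finite simple graphs of
maximum degree at most $d$, and $\cT_d$ for the space of rooted trees, finite
or infinite, with the same degree bound. The rooted ball of radius $r$ around
a vertex $x$ is $B_r(x)$, and $\urd$ is the set of isomorphism types of such
balls. Let $L_r$ be the number of trees in $\urd$. For $G\in\Gd$ and
$\alpha\in\urd$, let $p_G(\alpha)$ be the proportion of vertices $x$ with
$B_r(x)\cong\alpha$. For a probability measure $\mu$ on $\cT_d$, let
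$\mu(\alpha)$ be the probability that the $r$-ball around the root is
$\alpha$. We call $\mu$ the {\bf local limit} of $\{G_n\}^\infty_{n=1}$ if
$p_{G_n}(\alpha)\to\mu(\alpha)$ for all $r$ and $\alpha$ \cite{BS}.

Local limits are involution-invariant (Section \ref{invol}). Answering a
question of Bollob\'as and Riordan \cite{BR}, and building on Bowen
\cite{Bow}, Elek \cite{El} proved the converse for measures on $\cT_d$. His
theorem has been extended to labeled trees and unbounded degrees
\cite{EL,BLS}, to planar graphs \cite{Ish}, and to graphs with an excluded
minor \cite{XZ}. For arbitrary networks it is false \cite{BCLV,BCV}. These
results do not address the size of the finite graphs, which is our subject.

Let $n(\mu,r,\eps)$ be the least number of vertices of a graph $G\in\Gd$ with
\begin{equation}\label{tv}
\frac12\sum_{\alpha\in\urd}|p_G(\alpha)-\mu(\alpha)|\leq\eps\,,
\end{equation}
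and let $n_d(r,\eps)$ be the supremum of $n(\mu,r,\eps)$ over the
involution-invariant probability measures on $\cT_d$. Elek's theorem says that
$n(\mu,r,\eps)$ is finite. A compactness argument of Alon (see \cite{Lov})
then shows that $n_d(r,\eps)$ is finite, but gives no bound. The best explicit
estimate we know of is due to Fichtenberger, Peng and Sohler \cite{FPS}. They
approximate any graph of girth at least $2r+2$ by a graph whose order is
$d^{O(r)}/\eps$ times the number of types of $r$-balls. Even if only trees are
counted, this number is $L_r=\exp(\Theta(q^r))$.

Let $N(\mu,r,\eps)$ be the least number of elements of $\urd$ whose total
measure is at least $1-\eps$. The balls that occur in a graph satisfying
(\ref{tv}) have total measure at least $1-\eps$, so $n\geq N$. Our first
theorem says that this is essentially the only obstruction. Here $C$ depends
only on $d$.

\begin{theorem}\label{theorem1}
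Let $\mu$ be an involution-invariant probability measure on $\cT_d$. Let
$r\geq1$, $g\geq 2r+2$ and $\cS\subset\urd$. For every $n\geq1$ there is a
graph $G\in\Gd$ with $n$ vertices and girth at least $g$ such that
\begin{equation}\label{main}
\sum_{\alpha\in\cS}(\mu(\alpha)-p_G(\alpha))^+\leq
\frac{C|\cS|\,q^{2r+g}}{n}\,.
\end{equation}
For $0<\delta\leq\eps<1$ we have
\begin{equation}\label{instance}
N(\mu,r,\eps)\leq n(\mu,r,\eps)\leq
\frac{Cq^{4r}}{\delta}\,N(\mu,r,\eps-\delta)\,.
\end{equation}
Moreover, $n(\mu,r,\eps)\leq CL_r/\eps$.
\end{theorem}

Letting $r$ grow slowly with $n$, we obtain Elek's theorem with graphs $G_n$
of order exactly $n$ and girth at least $(1-o(1))\log_q n$. Neither of the two
extra factors in (\ref{instance}) can be omitted. The $d$-regular tree has
$N=1$ and $n\geq q^r$. If $\eps\leq1/4$ and the tree is a single vertex with
probability $2\eps$ and a single edge otherwise, then $N\leq 2$ and
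$n\geq1/(3\eps)$.

Theorem \ref{theorem1} reduces the worst case to a counting problem. One might
expect the answer to be a power of $L_r$, but it is much smaller. Below,
$\asymp$ means equality up to factors depending only on $d$ and $\theta$.

\begin{theorem}\label{theorem2}
Let $0<\theta<1$ and $r\geq r_0(d,\theta)$.
\begin{enumerate}
\item If $q^{-\theta r}\leq\eps\leq1/4$, then
$$\log n_d(r,\eps)\asymp\frac{q^r\log\log r}{r}\sqrt{\log(1/\eps)}\,.$$
\item If $0<\eps\leq q^{-r}/6$, then $\log n_d(r,\eps)\asymp q^r+\log(1/\eps)$.
\end{enumerate}
\end{theorem}

Thus for fixed $\eps\leq 1/4$, the largest radius at which every $\mu$ can be
approximated by a graph with at most $n$ vertices is
$$\log_q\frac{\log n\,\log\log n}{\log\log\log\log n}+O(1)\,.$$
We do not determine the constants in Theorem \ref{theorem2}. In the window
$\log_q(1/\eps)=(1-o(1))r$ between its two parts, our estimates give
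$\log n_d(r,\eps)$ only up to a factor $\sqrt r$.

Gluing half-edges according to their edge-balls is the method of
\cite{Bow,El}. The new point in Theorem \ref{theorem1} is that the radius
varies from edge to edge. The rounding step follows Beck and Fiala \cite{BF},
and the greedy treatment of the girth is in the spirit of Erd\H os and Sachs
\cite{ES}. The upper bound in Theorem \ref{theorem2} rests on the slow
variation of spherical averages on a tree, a phenomenon used by Nevo and Stein
\cite{NS}, and on a theorem of Liskevich and Perelmuter \cite{LP}. The lower
bound uses a Poisson process of subsets of the tree, much like the Poisson zoo
of R\'ath and Rokob \cite{RR}.

\section{Involution invariance}\label{invol}
A probability measure $\mu$ on $\cT_d$ induces a measure $\omu$ on trees with
a distinguished directed edge:
$$\int F\,d\omu=\int\sum_{y\sim o}F(T,o,y)\,d\mu(T,o)\,.$$
The measure $\mu$ is {\bf involution-invariant} if $\omu$ is preserved by the
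reversal $e\mapsto\bar e$ of that edge. This is equivalent to the {\bf mass
transport principle} \cite{AL}: for every nonnegative Borel function $F$ of a
tree with two marked vertices,
$$\int\sum_xF(T,o,x)\,d\mu=\int\sum_xF(T,x,o)\,d\mu\,.$$
A uniformly rooted finite tree has an involution-invariant law. So does the
cluster of the root in an automorphism-invariant bond percolation on the
$d$-regular tree.

The letters $c,C$ denote positive constants that may change from line to line.
They depend only on $d$, and on $\theta$ where it occurs. A ball of radius $r$
has at most $3q^r$ vertices.

For a directed edge $e=(x,y)$ of a tree, the {\bf branch} $\Gamma_j(e)$
consists of the vertices on the $x$-side of $e$ within distance $j$ of $x$. It
is rooted at $x$. The pair $(\Gamma_j(e),\Gamma_j(\bar e))$ is the edge-ball
of radius $j$ of \cite{El}. If $\langle\cdots\rangle$ denotes the tree obtained
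by joining a new root to the roots of the listed trees, then
\begin{equation}\label{rec}
\Gamma_{j+1}(e)=\langle\Gamma_j(\bar f):f\neq e\rangle\,,\qquad
B_{j+1}(x)=\langle\Gamma_j(\bar f)\rangle\,,
\end{equation}
where $f$ runs over the edges leaving $x$.

\begin{lemma}\label{trees}
We have $cq^r\leq\log L_r\leq Cq^r$. The number $b_j$ of possible branches
$\Gamma_j(e)$ satisfies $b_{r-1}\leq CL_r^{1/3}$.
\end{lemma}
\proof
Every tree in $\urd$ is a subset of the $r$-ball of the $d$-regular tree, so
$L_r\leq2^{3q^r}$. By (\ref{rec}),
$$b_{j+1}=\binom{b_j+q}{q}\geq\frac{b_j^q}{q!}\,,\qquad
L_r=\binom{b_{r-1}+d}{d}\geq\frac{b_{r-1}^3}{d!}\,.$$
The quantity $\log b_j-(\log q!)/(q-1)$ is eventually positive, and from then
on it grows by a factor of at least $q$ in each step. \qed

\section{Edge-balls of variable radius}\label{types}
Fix $r\geq1$ and a nonempty set $\cS$ of trees in $\urd$. A vertex $z$ of a
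tree is a {\bf centre} if $B_r(z)\in\cS$. For an edge $e$, let $d(z,e)$ be the
distance from $z$ to the nearer endpoint of $e$.

\begin{defin}
The {\bf radius} $\rho(e)$ is the maximum of $-1$ and the numbers
$r-1-d(z,e)$, where $z$ runs over the centres. If $\rho=\rho(e)\geq0$, the
{\bf type} of the directed edge $e$ is
$(\rho,\Gamma_\rho(e),\Gamma_\rho(\bar e))$. The edges of radius $-1$ form one
further type. The {\bf type} of a vertex is the multiset of the types of the
edges leaving it.
\end{defin}

The type $\eta$ of $e$ determines the type $\bar\eta$ of $\bar e$. The radii
of two edges with a common endpoint differ by at most one. All edges at a
centre have radius $r-1$. Hence by (\ref{rec}), for every $\alpha\in\cS$ there
is a vertex type $\sigma_\alpha$ such that $x$ has type $\sigma_\alpha$ if and
only if $B_r(x)\cong\alpha$. By a type we always mean one that occurs in some
tree of $\cT_d$.

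\begin{lemma}\label{few}
The number $m$ of edge types satisfies $m\leq7|\cS|q^r$ and
$m\leq CrL_r^{2/3}$.
\end{lemma}
\proof
Suppose that $\rho(e)\geq0$, and let $z$ be a centre attaining the maximum.
Both branches in the type of $e$ lie within distance $d(z,e)+1+\rho(e)=r$ of
$z$. So the type is determined by $B_r(z)\in\cS$ together with one of the at
most $6q^r$ directed edges of this ball. This gives the first bound. The
second follows from $m\leq rb_{r-1}^2+1$ and Lemma \ref{trees}. \qed

A {\bf gluing} is a graph made as follows. Each vertex is assigned a vertex
type $\sigma$ and carries one half-edge for each member of the multiset
$\sigma$. Some disjoint pairs of half-edges, of types $\eta$ and $\bar\eta$,
are joined to form edges. The other half-edges are called {\bf free}.

\begin{lemma}\label{glue}
Let $x$ be a vertex of type $\sigma_\alpha$ in a gluing of girth at least
$2r+2$. If no vertex within distance $r-1$ of $x$ has a free half-edge, then
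$B_r(x)\cong\alpha$.
\end{lemma}
\proof
By the girth assumption, the branches $\Gamma_j(e)$ with $j<r$ make sense in
the gluing. We identify a directed edge with the half-edge at its tail. We
claim that if $e$ has radius at least $j$, and no vertex of depth less than
$j$ in $\Gamma_j(e)$ has a free half-edge, then $\Gamma_j(e)$ is the first
tree in the type of $e$, truncated at depth $j$.

This is clear for $j=0$. Assume the claim for $j$, and let $e$ satisfy its
hypothesis for $j+1$. Every other half-edge $f$ at the tail of $e$ has radius
at least $j$ and is not free. By induction, $\Gamma_j(\bar f)$ is the
truncation of the first tree in the type of $\bar f$, which is the second tree
in the type of $f$. The type of the tail of $e$ occurs in a tree, so
(\ref{rec}) applies both to the gluing and to the types. The claim for $j+1$
follows.

Now apply the claim with $j=r-1$ to the edges entering $x$, and use
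(\ref{rec}) once more. \qed

\section{The proof of Theorem \ref{theorem1}}
Balls that are not trees have measure zero, so we may assume that $\cS$ is as
in Section \ref{types}. Let $\mu(\sigma)$ be the probability that the root has
type $\sigma$, and let $l(\sigma,\eta)$ be the multiplicity of $\eta$ in
$\sigma$. By involution invariance, the vector $z(\sigma)=n\mu(\sigma)$
satisfies
\begin{equation}\label{balance}
\sum_\sigma z(\sigma)=n\,,\qquad
\sum_\sigma z(\sigma)l(\sigma,\eta)=\sum_\sigma z(\sigma)l(\sigma,\bar\eta)
\quad\mbox{for all $\eta$.}
\end{equation}

\medskip\noindent
{\bf Step 1.} We choose the vertices. The solutions of (\ref{balance}) with
$\lfloor n\mu(\sigma)\rfloor\leq z(\sigma)\leq\lfloor n\mu(\sigma)\rfloor+1$
for all $\sigma$ form a nonempty polytope. Let $z$ be an extreme point of it.
There are at most $m+1$ equations, so at most $m+1$ coordinates of $z$ are not
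integers. Take $\lfloor z(\sigma)\rfloor$ vertices of each type $\sigma$, and
add isolated vertices to bring the total to $n$. There are at least
$n\mu(\alpha)-1$ vertices of type $\sigma_\alpha$. If $n_\eta$ is the number
of half-edges of type $\eta$, then
$$\sum_\eta|n_\eta-n_{\bar\eta}|\leq2d(m+1)\,.$$

\medskip\noindent
{\bf Step 2.} We add the edges one at a time. As long as there are free
half-edges of types $\eta$ and $\bar\eta$ whose vertices are at distance at
least $g-1$ in the current graph, we join two such half-edges. The final graph
$G$ is simple and has girth at least $g$.

Let $f_\eta$ be the number of free half-edges of type $\eta$ in $G$. If one
exists, then all free half-edges of type $\bar\eta$ are within distance $g-2$
of it. Hence $\min(f_\eta,f_{\bar\eta})\leq3dq^{g-2}$. Also
$f_\eta-f_{\bar\eta}=n_\eta-n_{\bar\eta}$. So $G$ has at most $Cmq^g$ free
half-edges.

\medskip\noindent
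{\bf Step 3.} At most $Cmq^{r+g}$ vertices are within distance $r-1$ of a free
half-edge. Therefore Lemma \ref{glue} gives
\begin{equation}\label{error}
\sum_{\alpha\in\cS}(\mu(\alpha)-p_G(\alpha))^+\leq
\frac{|\cS|+Cmq^{r+g}}{n}\,.
\end{equation}
The first bound of Lemma \ref{few} now yields (\ref{main}).

The left side of (\ref{tv}) equals
$\sum_{\alpha\in\urd}(\mu(\alpha)-p_G(\alpha))^+$. So (\ref{instance}) follows
by taking $g=2r+2$ and a smallest set $\cS$ of measure at least
$1-\eps+\delta$. Finally, let $g=2r+2$ and let $\cS$ consist of all trees in
$\urd$. By Lemmas \ref{trees} and \ref{few},
$mq^{r+g}\leq Crq^{3r}L_r^{2/3}\leq CL_r$. Thus the right side of
(\ref{error}) is at most $CL_r/n$. \qed

\section{Missing edges}
In this section $\mu$ is any involution-invariant probability measure on
$\cT_d$. We show that a typical $r$-ball has few {\bf missing edges}, their
number being
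$$K_r(T,o)=\sum_{x:\,d(o,x)<r}(d-\deg x)\,.$$
Complete $T$ to a $d$-regular tree $\hat T$ by attaching $d-\deg x$ infinite
$q$-ary trees to each vertex $x$. Let $u_j(T,o)$ be the proportion of the
sphere of radius $j$ around $o$ in $\hat T$ that lies in $T$. Then $u_j$ is
nonincreasing in $j$, and
\begin{equation}\label{missing}
K_r=\sum_{j<r}dq^j(u_j-u_{j+1})\,.
\end{equation}
For a Borel set $R$ with $\mu(R)=\eps>0$ and a large even integer $s$, put
$$v=\frac1\eps\int_R(u_{s-2}-u_s)\,d\mu\,.$$
We estimate $v$ in two ways. The first is suited to exponentially small sets.

\begin{lemma}\label{small}
If $0<\theta<1$ and $\eps\geq q^{-\theta s}$, then $v\leq C/\sqrt s$.
\end{lemma}
\proof
Choose $(T,o)$ according to $\mu$ conditioned on $R$. Let $e_1,e_2,\dots$ be
the directed edges of a non-backtracking random walk on $\hat T$ from $o$.
Once the walk leaves $T$ it never returns. Hence $v=\Prob(D)$, where
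$D=\{e_{s-2}\in T,\ e_s\notin T\}$. The $q$ edges that may follow an edge are
its {\it successors}.

For a directed edge $e$ of $T$, let $a_i(e)$ be $(\eps dq^{i-1})^{-1}$ times
the number of non-backtracking paths of length $i$ that end with $e$ and start
at a vertex $x$ with $(T,x)\in R$. By mass transport, $a_i$ is the density of
$(T,e_i)$ with respect to $\omu$ on the event $e_i\in T$. If $f\in T$ is a
successor of $e$, then $a_{i+1}(f)\geq a_i(e)/q$.

For $e\in T$ and $i\leq s$, let $M_i(e)$ be the probability that the walk
continued from $e$ stays in $T$ for $s-i$ more steps. Put $M_i(e)=0$ for
$e\notin T$. Let $\omega_i(e)$ be the maximum of $|M_{i+1}(f)-M_i(e)|$ over
the successors $f$ of $e$. Since $M_i(e_i)$ is a martingale with values in
$[0,1]$,
\begin{equation}\label{energy}
\sum_{i=1}^{s-1}\int a_i\omega_i^2\,d\omu\leq q\,.
\end{equation}
Put $\Delta_i=M_{i+2}-M_i$. Then $\Delta_i(e_i)$ is the conditional
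probability of $D$ given $T$ and the first $i$ steps.

Below, $2\leq i\leq s-3$. Call $e\in T$ {\it $i$-weak} if another edge
$e'\in T$ with the same head has $a_i(e')\geq a_i(e)$. Let $A_i$ be the event
that $e_{i-1}\in T$ has an $i$-weak successor different from $e_i$.

Suppose that $e$ and $l$ are distinct successors of an edge $f\in T$, and that
$e$ is $i$-weak because of $e'$. As $d\geq3$, the edges $e$ and $e'$ have a
common successor $k$. Moreover, $\bar e$ is a successor of $e'$, and $l$ is a
successor of $\bar e$. Comparing consecutive terms of
$$M_i(l),\ M_{i-1}(f),\ M_i(e),\ M_{i+1}(k),\ M_i(e'),\ M_{i+1}(\bar e),\
M_{i+2}(l)\,,$$
we get
$$\Delta_i(l)\leq2\omega_{i-1}(f)+\omega_i(e)+2\omega_i(e')
+\omega_{i+1}(\bar e)\,.$$
Also $a_{i-1}(f)\leq qa_i(e)\leq qa_i(e')\leq q^2a_{i+1}(\bar e)$. Each edge
takes part in a bounded number of such configurations. So mass transport and
(\ref{energy}) give
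\begin{equation}\label{square}
\sum_i\E\big[1_{A_i}\Delta_i(e_i)^2\big]\leq C\,.
\end{equation}

Next we show that many of the events $A_i$ occur. Among the edges entering a
vertex, at most one is not $i$-weak. So, tracing paths backwards, at most
$q\sum_{j\leq\kappa s}\binom sjq^j$ non-backtracking paths
$(e_1,\dots,e_{s-2})$ in $T$ end with a given edge and have at most $\kappa s$
indices $i$ for which $e_i$ is $i$-weak. By mass transport, the walk follows
such a path with probability at most
$$\eps^{-1}q^{4-s}\sum_{j\leq\kappa s}\binom sjq^j\leq e^{-cs}\,,$$
if $\kappa=\kappa(d,\theta)>0$ is small enough. Whenever $e_{i-1}$ has an
$i$-weak successor, the event $A_i$ has conditional probability at least
$1/2$. By Azuma's inequality, it follows that the probability that $D$ occurs
together with fewer than $\kappa s/4$ of the $A_i$ is at most $e^{-cs}$.
Hence, by the Cauchy--Schwarz inequality and (\ref{square}),
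$$\frac{\kappa s}{4}(v-e^{-cs})\leq\sum_i\Prob(A_i\cap D)
=\sum_i\E\big[1_{A_i}\Delta_i(e_i)\big]\leq C\sqrt s\,.\qed$$

For larger sets we use the following theorem of Liskevich and Perelmuter
\cite{LP}. {\it If $e^{-\tau\cL}$ is a symmetric sub-Markovian semigroup on a
$\sigma$-finite measure space and $2\leq p<\infty$, then $e^{-\tau\cL}$ is a
contraction of $L^p$ for all complex $\tau$ with
$|\arg\tau|<\arccos(1-2/p)$.}

\begin{lemma}\label{large}
There is $c_0=c_0(d)>0$ such that if $\eps\geq e^{-c_0s}$, then
$v\leq C\sqrt t/s$, where $t=1+\log(1/\eps)$.
\end{lemma}
\proof
Define a $\sigma$-finite measure $\hat\mu$ on triples $(\hat T,T,y)$ by
choosing $(T,o)$ according to $\mu$ and summing over the vertices $y\in\hat T$
whose nearest point in $T$ is $o$. This measure is involution-invariant. For
the edges of $T$ this is our assumption, and the two endpoints of any other
edge have the same nearest point. So the adjacency operator $A$ of $\hat T$ is
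self-adjoint on $L^2(\hat\mu)$, and $\cL=d^2-A^2$ generates a symmetric Markov
semigroup. Let $f$ be the indicator of $\{y\in T\}$. On this set $\hat\mu$
agrees with $\mu$, so $\|f\|_p=1$ for all $p$.

The average over spheres of radius $j$ is $\varphi_j(A)$, where $\varphi_0=1$,
$\varphi_1=\lambda/d$ and $\lambda\varphi_j=q\varphi_{j+1}+\varphi_{j-1}$.
Since $s$ is even, $\varphi_{s-2}-\varphi_s$ is a polynomial $\Phi$ in
$x=d^2-\lambda^2$, and
$$v=\frac1\eps\int_R\Phi(\cL)f\,d\hat\mu\,.$$
The characteristic equation of the recursion is
$q\zeta^2-\lambda\zeta+1=0$. For $0\leq\lambda<d$ both roots have modulus less
than $1$. At $\lambda=d$ they are $1$ and $1/q$, and the larger one has
positive derivative in $\lambda$. This has two consequences.
\begin{itemize}
\item For each $x_1>0$, the polynomial $\Phi$ is exponentially small in $s$,
uniformly on $[x_1,d^2]$.
\item On an interval $[0,x_0]$ we have
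$\Phi(x)=x\gamma(x)e^{-s\kappa(x)}+O((3/4)^s)$. Here $x_0,\gamma,\kappa$ depend
only on $d$, the functions $\gamma,\kappa$ are analytic near the disc
$|x|\leq x_0$, and $\kappa(x)=bx+O(x^2)$ with $b>0$.
\end{itemize}
Write
$$\psi(x)=x\gamma(x)e^{s(bx-\kappa(x))}=\sum_{k\geq1}\psi_kx^k\,,\qquad
P(x)=\sum_{k\leq\beta s}\psi_kx^k\,,$$
where $\beta\leq x_0^2$ is a small constant depending on $d$. On the disc we
have $|\psi(x)|\leq C|x|e^{Cs|x|^2}$.

We claim that
\begin{equation}\label{approx}
|\Phi(x)-e^{-bsx}P(x)|\leq e^{-c_1s}\qquad(0\leq x\leq d^2)
\end{equation}
for some $c_1=c_1(\beta)>0$. Cauchy's estimate on $|x|=\sqrt\beta$ gives
$|\psi_k|\leq e^{C_1\beta s}\beta^{-k/2}$ for large $s$, with $C_1$ independent
of $\beta$. Put $x_1=e^{-C_1-1}\sqrt\beta$. For $0\leq x\leq x_1$ we get
$|\psi(x)-P(x)|\leq2e^{-\beta s}$. For $x\geq x_1$ we get
$$e^{-bsx}|P(x)|\leq s\exp\big(s(C_1\beta+\sqrt\beta\,x-bx)\big)\,.$$
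This is exponentially small if $\beta$ is small, because $x_1$ is proportional
to $\sqrt\beta$. The two properties of $\Phi$ now give (\ref{approx}).

Put $h(\tau)=\eps^{-1}\int_Re^{-\tau\cL}f\,d\hat\mu$. By (\ref{approx}), the
spectral theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{series}
v\leq\sum_{k\leq\beta s}|\psi_k|\,|h^{(k)}(bs)|+\eps^{-1/2}e^{-c_1s}\,.
\end{equation}
Cauchy's estimate on $|x|=\sqrt{k/s}$ gives $|\psi_k|\leq C^k(s/k)^{(k-1)/2}$.
Next let $\xi=\frac12\sqrt{k/(k+t)}$. On the circle $|\tau-bs|=\xi bs$ we have
$|\arg\tau|<2\xi$. H\"older's inequality and the theorem quoted above, with
$1/p=\sin^2\xi$, show that $|h(\tau)|\leq\eps^{-1/p}\leq e^{t\xi^2}\leq e^k$
on this circle. Hence
$|h^{(k)}(bs)|\leq(C\sqrt{k(k+t)}/s)^k$, and the $k$-th term of (\ref{series})
is at most
$$C^k\,\frac{\sqrt{k(k+t)}}{s}\Big(\frac{k+t}{s}\Big)^{(k-1)/2}.$$
Here $C$ does not depend on $\beta$. If $\beta$ is small and $t\leq\beta s$,
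these terms add up to at most $C\sqrt t/s$. So $c_0=\min(c_1,\beta/2)$ works.
\qed

\begin{propo}\label{tail}
Let $0<\theta<1$, let $r$ be large and let $q^{-\theta r}\leq\eps\leq1/4$.
Then
$$\mu\Big(K_r>\frac{Cq^r}{r}\sqrt{\log(1/\eps)}\Big)\leq\eps\,.$$
\end{propo}
\proof
Let $R$ be any Borel set with $\mu(R)\geq\eps$, and fix
$\theta<\theta_1<1$. For $\theta_1r\leq j<r$, choose an even
$s\in\{j+1,j+2\}$. Then $u_j-u_{j+1}\leq u_{s-2}-u_s$ and
$\mu(R)\geq q^{-(\theta/\theta_1)s}$. Use Lemma \ref{large} if
$\mu(R)\geq e^{-c_0s}$, and Lemma \ref{small} otherwise. In both cases the
average of $u_j-u_{j+1}$ over $R$ is at most $C\sqrt{\log(1/\eps)}/r$. The
terms of (\ref{missing}) with $j<\theta_1r$ add up to at most
$Cq^{\theta_1r}$. So the average of $K_r$ over $R$ is at most
$Cq^r\sqrt{\log(1/\eps)}/r$. The set where $K_r$ exceeds this number therefore
cannot have measure $\eps$ or more. \qed

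\begin{lemma}\label{count}
Let $r$ be large and let $K\geq q^r/r$ be an integer. At most
$\exp(CK\log\log r)$ trees in $\urd$ have $K_r\leq K$.
\end{lemma}
\proof
Put $H=\lceil\log_qr\rceil$. Regard the tree as the $r$-ball of the
$d$-regular tree with at most $K$ disjoint branches removed. This ball has at
most $3q^{r-H}\leq3K$ vertices of depth at most $r-H$. So the part of our tree
down to that depth can be chosen in at most $2^{3K}$ ways.

For each vertex $y$ of this part at depth $r-H$, let $k_y$ be the number of
branches removed below $y$. There are at most $2^{4K}$ choices for these
numbers. Up to isomorphism, the subtree below $y$ is determined by the rooted
tree spanned by $y$ and the roots of the $k_y$ removed branches. If we suppress
the non-root vertices having one child, the spanned tree has at most $2k_y$
edges, each of length at most $H$. So it can be chosen in at most
$(32H^2)^{k_y}$ ways. The total is at most $2^{7K}(32H^2)^K$. \qed

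\section{Webs}
We now construct a measure for which the last two estimates are sharp. The
factor $\log\log r$ will come from pairs of missing leaves whose last common
ancestor lies at a random height between $1$ and about $\log r$. Finite
clusters of missing vertices do not obviously produce such pairs in a positive
proportion, so we use infinite ones.

We work in the $d$-regular tree with root $o$. Fix $h\geq1$ and a vertex $x$.
For every $z$ at distance $h$ from $x$, choose uniformly one of the $q^h$
vertices $y$ for which $z$ is the midpoint of the path from $x$ to $y$, and
link $x$ to $y$. Repeat this from each new vertex $y$, using all vertices at
distance $h$ from $y$ except the midpoint through which $y$ was reached. All
choices are independent. The resulting set of vertices, with its links, is an
{\bf $h$-web}, and its elements are its {\bf knots}. Let $P_x$ be its law.

\begin{lemma}\label{web}
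There is an automorphism-invariant $\sigma$-finite measure $\Lambda_h$ on
$h$-webs whose restriction to the webs having $x$ as a knot is $P_x$, for
every $x$. The webs that link two given vertices at distance $2h$ have measure
$q^{-h}$.
\end{lemma}
\proof
Let $x=x_0,\dots,x_k=y$ be a possible path of links. It has probability
$q^{-hk}$ under both $P_x$ and $P_y$. Given this path, the remaining choices
follow the same rule under the two laws. Summing over the paths, we see that
$P_x$ and $P_y$ agree on the webs having both $x$ and $y$ as knots. So the
countably many measures $P_x$ have a common extension, which is clearly
invariant. The last statement is the case $k=1$. \qed

\begin{propo}\label{lower}
If $r$ is large and $q^{-r}\leq\eps\leq1/4$, then some involution-invariant
probability measure $\mu$ on $\cT_d$ satisfies
$$\log N(\mu,r,\eps)\geq\frac{cq^r\log\log r}{r}\sqrt{\log(1/\eps)}\,.$$
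\end{propo}
\proof
Let $\beta>0$ be a small constant, and put
$$t=\Big\lfloor\log_2\frac1{2\eps}\Big\rfloor\,,\quad w=\frac r{\sqrt t}\,,
\quad H=\lfloor\log_q(\beta w)\rfloor\,,\quad\ell=r-H\,.$$
Then $t\geq1$ and $c\sqrt r\leq w\leq r$, so $H$ has order $\log r$.

\medskip\noindent
{\bf Step 1.} We define $\mu$. Label the vertices by vectors
$\xi(x)\in\{0,1\}^t$ as follows. The label of $o$ is uniform, and across each
edge each coordinate is flipped independently with probability $1/r$. This
labeling is automorphism-invariant. Let $|\xi(x)|$ be the number of ones.
Given $\xi(o)=0$, the number $|\xi(x)|$ at depth $j$ is binomial with
parameters $t$ and $p_j=\frac12(1-(1-2/r)^j)$. Call $x$ {\it exposed} if
$|\xi(x)|\geq tp_\ell-6\sqrt t$.

Independently, take a Poisson process of webs with intensity
$$\frac{\beta}{wH}\sum_{h=1}^H\Lambda_h\,.$$
On average, a given vertex is a knot of $\beta/w$ of these webs. A vertex is
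{\it deleted} if it is exposed and is a knot of one of them. Remove all edges
at the deleted vertices, and let $\mu$ be the law of the cluster of $o$. From
now on we condition on $\xi(o)=0$, an event of probability
$2^{-t}\geq2\eps$.

\medskip\noindent
{\bf Step 2.} We find many undamaged subtrees. Call an $h$-web {\it special}
if it links two vertices of depth $r$. Their last common ancestor is then their
midpoint, of depth $r-h\geq\ell$. Every further link, followed away from these
two knots, goes at most $h-1$ steps towards $o$ and at least $h+1$ steps away
from $o$. So all other knots of a special web have depth greater than $r$.

For a vertex $y$ of depth $\ell$, let $T_y$ be the tree of its descendants
down to depth $r$. It has at most $2q^H\leq2\beta w$ vertices. Call $y$
{\it clean} if
\begin{itemize}
\item every vertex of $T_y$ is exposed,
\item no web other than a special one has a knot in $T_y$,
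\item no vertex on the path from $o$ to $y$ is deleted.
\end{itemize}
By Chebyshev's inequality, $|\xi(y)|\geq tp_\ell-5\sqrt t$ with probability at
least $0.99$. The expected number of flips in $T_y$ is at most
$2\beta wt/r=2\beta\sqrt t$. So the first condition fails with probability at
most $0.01+2\beta$. The second fails with probability at most $2\beta^2$.

For the third condition, note that $p_{j+1}-p_j\geq1/(10r)$ for $j\leq r$.
Hence $t(p_\ell-p_{\ell-i})\geq i\sqrt t/(10w)$. If $i\geq120w$, Chebyshev's
inequality shows that a vertex of depth $\ell-i$ is exposed with probability
at most $100w^2/i^2$. So the path contains at most $130w$ exposed vertices on
average, and the third condition fails with probability at most $130\beta$.

Fix $\beta$ so small that $y$ is clean with probability at least $0.98$. Then
with probability at least $0.96$, at least half of the vertices of depth
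$\ell$ are clean.

\medskip\noindent
{\bf Step 3.} We use the special webs. Cleanness does not depend on them. The
tree $T_y$ has $q^H(q-1)q^{h-1}/2$ pairs of leaves at distance $2h$. By Lemma
\ref{web}, the number of special $h$-webs with their two knots in $T_y$ is
Poisson with mean
$$\frac\beta{wH}\cdot\frac{q^{H-1}(q-1)}2\,.$$
This mean does not depend on $h$, and its sum over $1\leq h\leq H$ lies
between $\beta^2/(4q)$ and $\beta^2$. These Poisson variables are independent
for different $y$ and $h$.

Call $y$ {\it simple} if it is clean and exactly one special web meets $T_y$.
Let $h(y)$ be the parameter of that web. By the law of large numbers, with
probability at least $0.95$ the number $K$ of simple vertices is at least
$cq^\ell$.

Condition further on $\xi$, on the webs that are not special, and on the
number of special webs meeting each $T_y$. This fixes the simple vertices and
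the cluster of $o$ down to depth $\ell$. The values $h(y)$ at the simple
vertices are independent and uniform on $\{1,\dots,H\}$. Below a simple vertex
$y$, the ball $B_r(o)$ of the cluster is $T_y$ with two leaves at distance
$2h(y)$ removed. The isomorphism type of this tree determines $h(y)$.

Let $\alpha\in\urd$. There are at most $(d!)^{3q^\ell}$ rooted isomorphisms
from $B_\ell(o)$ to the $\ell$-ball of $\alpha$. Each of them extends to
radius $r$ for at most one choice of the values $h(y)$. So if $K\geq cq^\ell$
and $r$ is large, the conditional probability that $B_r(o)\cong\alpha$ is at
most
$$(d!)^{3q^\ell}H^{-K}\leq\exp(-c'q^\ell\log H)$$
for some $c'>0$. Therefore a set of at most
$\frac1{10}\exp(c'q^\ell\log H)$ balls misses a $\mu$-measure of at least
$2\eps\cdot0.95\cdot0.9>\eps$. Since $q^\ell\geq q^r\sqrt t/r$ and
$\log H\geq c\log\log r$, the proposition follows. \qed

\section{The proof of Theorem \ref{theorem2}}
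Let $q^{-\theta r}\leq\eps\leq1/4$, and let $\mu$ be involution-invariant.
Apply Proposition \ref{tail} with $\eps/2$ and a slightly larger $\theta$.
Together with Lemma \ref{count} it gives
$$\log N(\mu,r,\eps/2)\leq\frac{Cq^r\log\log r}{r}\sqrt{\log(1/\eps)}\,.$$
By (\ref{instance}) with $\delta=\eps/2$, we have
$\log n(\mu,r,\eps)\leq\log N(\mu,r,\eps/2)+Cr$. This proves the upper bound
in the first part. The lower bound follows from Proposition \ref{lower}, since
$n\geq N$.

Now let $\eps\leq q^{-r}/6$. The upper bound follows from
$n_d(r,\eps)\leq CL_r/\eps$ and Lemma \ref{trees}. For the lower bound, choose
one of the $L_r$ trees of $\urd$ uniformly and give it a new uniformly random
root. The resulting measure $\mu$ is involution-invariant, and
$\mu(\alpha)\geq1/(3q^rL_r)$ for each of these trees $\alpha$. Hence
$n_d(r,\eps)\geq N(\mu,r,\eps)\geq L_r/2$. The second example after Theorem
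\ref{theorem1} gives $n_d(r,\eps)\geq1/(3\eps)$. By Lemma \ref{trees}, these
two inequalities imply $\log n_d(r,\eps)\geq c(q^r+\log(1/\eps))$. \qed

\end{document}
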